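\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\dt}{\delta t}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uh}{\hat{\mathbf{u}}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\St}{\widetilde{\boldsymbol{\Sigma}}}
\newcommand{\sg}{\boldsymbol{\sigma}}
\newcommand{\ph}{\boldsymbol{\phi}}
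\newcommand{\XX}{\boldsymbol{\Xi}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\title[The bi-projection method with non-smooth stress and pressure]{Error estimates for the bi-projection method for Bingham flows with non-smooth stress and pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bi-projection scheme of Chalayer, Chupin and Dubois for Bingham flows with variable density, viscosity and yield stress is analyzed without regularity assumptions on the plastic tensor, the pressure or any second derivative. Let $\dt$ be the time step, $\theta$ and $r$ the parameters of the scheme, and $\eta=\theta\dt/r$. The error is proved to be $O(\dt^{2/5-\nu}+\eta^{1/3})$ for every $\nu>0$. For fixed $\theta$ and $r$ this is the order $1/3$, which is optimal. For homogeneous fluids the estimate holds, locally in time, under assumptions on the data only. If the pressure gradient and the time derivative of the density have bounded variation in time, the error is $O(\dt+\eta^{1/(3-s)})$, where $s\in[0,1]$ measures the time regularity of the plastic tensor. The case $s=0$ assumes nothing on this tensor, and the case $s=1$ contains the previously known estimate. Matching lower bounds are given for every~$s$.
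\end{abstract}

\maketitle

\section{Introduction}
Muds, pastes and lavas move as rigid bodies wherever the stress stays below a threshold. The Bingham model describes this by means of a plastic tensor $\Sig$, which is the direction of the strain rate in the yielded zones and an undetermined multiplier in the plugs (see~\cite{DL}). This multiplier can be computed by an Uzawa iteration. Dean, Glowinski and Guidoboni~\cite{DGG} proposed to accelerate the iteration by a pseudo-time relaxation, and Chupin and Dubois~\cite{CD} combined this device with a pressure-correction method. Chalayer, Chupin and Dubois~\cite{CCD} extended the resulting bi-projection scheme to variable density, using the splitting of Guermond and Salgado~\cite{GS1,GS2}. A different method for variable density can be found in~\cite{GM}.

Let $\Err$ be the square of the error in the energy norm. The main theorem of~\cite{CCD} states that $\Err\le C\dt(\dt+\theta)$, where $\theta$ is the relaxation parameter. It assumes that $\uu$, $\nabla\uu$ and $\nabla\rho$ are bounded, that $\partial_t\uu\in L^\infty(L^3)$, that the initial pressure is known up to $O(\dt)$ in $H^1$, and that
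\begin{equation}\label{old}
\partial_t\Sig\in L^2(L^2),\quad \partial_tp\in L^2(H^1),\quad \partial_{tt}\uu\in L^2(L^{6/5}),\quad \partial_{tt}\rho\in L^2(L^2).
\end{equation}
We are not aware of a better estimate for this scheme. However, \eqref{old} may fail even if the velocity is smooth. Consider locally the bending flow $\uu=(x_1x_2,-\frac12(x_1^2+x_2^2),0)$, driven by a bounded force. Then $\Sig=\operatorname{sign}(x_2)\operatorname{diag}(1,-1,0)$ and the pressure jumps across the plane $x_2=0$, so that $p\notin H^1$. If this plane moves, $\partial_t\Sig$ is a singular measure. The available regularity theory, such as~\cite{Kim,FS,FK}, does not provide~\eqref{old}. For Newtonian fluids, projection schemes are known to converge without regularity assumptions~\cite{GHLM,EM,Weber}, but these proofs use compactness and give no rate.

The main contribution of this paper is to remove all the assumptions~\eqref{old} and to determine the exact cost of the relaxation. We allow a body force, an arbitrary initial pressure, and any Uzawa parameter $r$ and relaxation parameter $\theta$ such that $\eta=\theta\dt/r\le1$. Our standing assumptions involve only first derivatives of $\uu$ and $\rho$, and are weaker than the corresponding ones in~\cite{CCD}.
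\begin{itemize}
\item With nothing in place of~\eqref{old}, we prove $\Err\le C(\dt^{4/5-\nu}+\eta^{2/3})$ (Theorem~\ref{thm:final}). For homogeneous fluids, only assumptions on the data are needed on a short time interval (Corollary~\ref{cor}).
\item If $\nabla p$ and $\partial_t\rho$ have bounded variation in time, then $\Err\le C(\dt^2+\eta^{2/(3-s)})$ when $\Sig$ has $s$ time derivatives in $L^1$ (Theorem~\ref{thm:BV}). For $s=1$ this is the bound of~\cite{CCD}, now valid when $\Sig$, $p$ and $\partial_t\uu$ jump in time. For $s=0$ it shows that $\theta/r=O(\dt^2)$ gives first order whatever $\Sig$ is.
\item The last bound is attained for each $s\in[0,1]$ (Theorem~\ref{thm:sharp}). In particular, the bound of~\cite{CCD} does not hold uniformly once the assumption on $\Sig$ is dropped.
\end{itemize}
The exponent $4/5$ is not claimed to be optimal. We only show that it cannot be raised above $4/3$.

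The proofs compare the scheme with averages of the exact solution. These averages violate the Bingham law, but monotonicity makes the defect quadratic in the averaging scale. The use of monotonicity in place of a second time derivative is due to Rulla~\cite{Rulla} and to Nochetto, Savar\'e and Verdi~\cite{NSV}, for the implicit Euler scheme. Here it is applied at a scale larger than $\dt$, and also in space, at a scale which shrinks near the boundary.

Section 2 presents the model and the assumptions, and Section 3 collects some tools. The scheme is recalled in Section 4. Its stability with respect to arbitrary comparison sequences is proved in Section 5. Sections 6 and 7 contain the upper and the lower bounds.

\section{The model of a Bingham flow with variable density}

\subsection{The mathematical model}
Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with boundary $\Gamma$. We use the Frobenius norm $|A|^2=A:A$, and denote by $\Lambda$ the set of symmetric traceless matrices with $|A|\le\sqrt2$. This is the unit ball for the second invariant used in~\cite{CCD}. The equations in $(0,T)\times\Omega$ are
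\begin{equation}\label{model}
\begin{cases}
\partial_t\rho+\uu\cdot\nabla\rho=0,\qquad \Div\uu=0,\\
\rho(\partial_t\uu+\uu\cdot\nabla\uu)-\Div\big(2\mu(\rho)\DD\uu+\alpha(\rho)\Sig\big)+\nabla p=\ff,\\
\Sig\in\Lambda,\qquad \Sig:\DD\uu=\sqrt2\,|\DD\uu|,
\end{cases}
\end{equation}
with $\uu|_\Gamma=0$ and $(\rho,\uu)|_{t=0}=(\rho_0,\uu_0)$. Here $\DD\uu$ is the symmetric gradient. The last line is the Bingham law. It implies $(\Sig-A):\DD\uu\ge0$ for all $A\in\Lambda$. The density takes its values in $[\rho_1,\rho_2]\subset(0,\infty)$. On this interval $\mu$ and $\alpha$ are Lipschitz continuous, $\mu\ge\mu_1>0$ and $\alpha\ge0$.

\subsection{The regularity assumptions}
We write $L^b(X)$ for $L^b(0,T;X)$ and use the same symbols for scalar and vector-valued spaces. Throughout, $\ff\in H^1(0,T;H^{-1})$, and $(\rho,\uu,p,\Sig)$ is a solution of~\eqref{model} with $p\in L^2(L^2)$ of zero mean in space, such that
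\begin{gather}
\uu\in L^\infty(W^{1,6}_0),\qquad \partial_t\uu\in L^\infty(L^2),\qquad \nabla\rho\in L^\infty(L^\infty),\tag{H1}\label{H1}\\
\text{either }\nabla\uu\in L^2(L^\infty),\quad\text{or $\rho_0$ is constant and $\Gamma$ is of class $C^2$.}\tag{H2}\label{H2}
\end{gather}
By~\eqref{H1}, $\uu$ is bounded and $\rho$ is Lipschitz continuous in $(t,x)$.

\section{Preliminaries}
The norms of $L^2$, $H^1$ and $H^{-1}$ are denoted by $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_{-1}$, and $(\cdot,\cdot)$ is the $L^2$ product or the duality. We set $\delta a^n=a^n-a^{n-1}$, $d(x)=\operatorname{dist}(x,\Gamma)$ and $\mathcal V=\{\vv\in H^1_0:\Div\vv=0\}$. Let $Q$ be the orthogonal projection of $L^2$ onto $\nabla H^1$ and $\mathcal H$ its kernel. We use the following known facts.
\begin{itemize}
\item For $\vv\in H_0^1$, $\|\nabla\vv\|^2\le2\|\DD\vv\|^2$ (Korn) and $\|\vv/d\|\le C\|\nabla\vv\|$ (Hardy).
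\item $Q$ is bounded in $L^3$, see~\cite{FMM}.
\item If $p\in L^2$ has zero mean and $2\le m<\infty$, then $\|p\|_{L^m}\le C\|\nabla p\|_{W^{-1,m}}$ (Ne\v cas).
\item If $\Gamma$ is $C^2$, $2\le m<\infty$ and $\vv\in\mathcal V$ solves $-\Delta\vv+\nabla p=\FF$, then (\cite[Section IV.6]{Galdi})
\begin{equation}\label{stokes}
\|\nabla\vv\|_{L^m}\le C\|\FF\|_{W^{-1,m}}.
\end{equation}
\end{itemize}
For a Banach space $X$, $g\in L^1(X)$ and $s\in[0,1]$, let
\[
[g]_{s,X}=\sup_{0<a<T}a^{-s}\int_0^{T-a}\|g(t+a)-g(t)\|_X\,dt .
\]
Thus $[g]_{1,X}$ is finite when $g$ has bounded variation, while $[\Sig]_{0,L^1}\le 3T|\Omega|$ always holds.

Let $N\ge2$, $\dt=T/N$ and $t_n=n\dt$. Fix $\omega\in C_c^\infty(0,1)$ with $\omega\ge0$ and $\int\omega=1$. For $\dt\le h\le T/2$ we put $\kappa=1-h/T$ and define the time averages
\[
g_h(t)=\int_0^1\omega(y)\,g(\kappa t+hy)\,dy,\qquad \bar g^n=\frac1\dt\int_{t_{n-1}}^{t_n}g_h\,dt\quad(n\ge1),\qquad \bar g^0=\bar g^1 .
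\]
They involve only values of $g$ in $[0,T]$. We have $\partial_tg_h=\kappa(\partial_tg)_h$, and also
$\partial_tg_h(t)=-\kappa h^{-1}\int\omega'(y)\,(g(\kappa t+hy)-g(\kappa t))\,dy$. By this formula and Young's convolution inequality,
\begin{gather}
\|\partial_tg_h\|_{L^1(X)}\le Ch^{s-1}[g]_{s,X},\label{av1}\\
\|\partial_t^ig_h\|_{L^2(X)}+h^{1/2}\|\partial_t^ig_h\|_{L^\infty(X)}\le Ch^{-i}\|g\|_{L^2(X)},\qquad i=0,1,2.\label{av2}
\end{gather}
For $n\ge2$ and $n\ge3$ respectively,
\begin{equation}\label{av3}
\|\delta\bar g^n\|_X\le\int_{t_{n-2}}^{t_n}\|\partial_tg_h\|_X,\qquad
\|\delta^2\bar g^n\|_X\le\dt\int_{t_{n-3}}^{t_n}\|\partial^2_tg_h\|_X .
\end{equation}
Finally, $g_h(t_{n-1})$, $g_h(t_n)$ and $\bar g^n$ are means of $g$ for probability densities which are bounded by $C/h$ and supported in $J_n=[0,T]\cap[t_n-2h,t_n+2h]$. These intervals satisfy
\begin{equation}\label{av4}
\dt\sum_n\mathbf 1_{J_n}\le5h,\qquad\text{hence}\qquad \dt\sum_n\Big(\frac1h\int_{J_n}\|g\|_X\Big)^2\le C\|g\|^2_{L^2(X)} .
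\end{equation}
Here and below, sums over $n$ run from $1$ to $N$.

\section{The bi-projection scheme}

\subsection{The temporal discretization}
Let $r,\theta>0$ and let $\mathbb P$ be the orthogonal projection onto $\Lambda$. The scheme of~\cite{CCD} starts from $\rho^0=\rho_0$, $\uu^0=\uh^0=\uu_0$, $q^0=0$ and any $p^0\in H^1$, $\Sig^0\in L^2$. Let $\ff^n$ be the mean of $\ff$ over $(t_{n-1},t_n)$, $\mu^n=\mu(\rho^n)$ and $\alpha^n=\alpha(\rho^n)$. For $n\ge1$ one solves, with $\uu^n\in H^1_0$,
\begin{gather}
\delta\rho^n+\dt\,\uh^{n-1}\cdot\nabla\rho^n=0,\label{S1}\\
\rho^{n-1}\frac{\delta\uu^n}{\dt}+\rho^n\uh^{n-1}\cdot\nabla\uu^n-\Div(2\mu^n\DD\uu^n+\alpha^n\Sig^n)+\nabla(p^{n-1}+q^{n-1})=\ff^n,\label{S2}\\
\Sig^n=\mathbb P\big(\Sig^n+r\alpha^n\DD\uu^n-\theta\,\delta\Sig^n\big),\label{S3}\\
\nabla q^n=\frac{\rho_1}\dt Q\uu^n,\qquad p^n=p^{n-1}+q^n,\qquad \uh^n=(I-Q)\uu^n.\label{S4}
\end{gather}
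In~\cite{CCD} the momentum equation is written in skew-symmetric form. The two forms coincide because $\Div(\rho^n\uh^{n-1})=-\delta\rho^n/\dt$. As in that paper, $\rho^n$ is a weak-$*$ limit point, as $\epsilon\to0$, of the solutions $\rho_\epsilon^n\in H^1$ of
\begin{equation}\label{visc}
(\rho^n_\epsilon-\rho^{n-1}+\dt\,\uh^{n-1}\cdot\nabla\rho_\epsilon^n,\varphi)+\epsilon(\nabla\rho^n_\epsilon,\nabla\varphi)=0\qquad\forall\varphi\in H^1 .
\end{equation}
If $\uh^{n-1}\in\mathcal H\cap L^3$, then $\rho^n$ solves~\eqref{S1} in the sense of distributions and $\rho_1\le\rho^n\le\rho_2$, by~\cite[Proposition 2]{CCD}. By density, it follows that
\begin{equation}\label{conv}
2\dt\,(\rho^n\uh^{n-1}\cdot\nabla\vv,\vv)=(\delta\rho^n\,\vv,\vv)\qquad\forall\vv\in H_0^1 .
\end{equation}

\subsection{The effective relaxation parameter}
Set $\eta=\theta\dt/r$. Equation~\eqref{S3} means that $\Sig^n\in\Lambda$ and
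\begin{equation}\label{VI}
(\dt\,\alpha^n\DD\uu^n-\eta\,\delta\Sig^n):(\Sig^n-A)\ge0\qquad\forall A\in\Lambda .
\end{equation}
Equivalently, $\Sig^n=\mathbb P(\Sig^{n-1}+\eta^{-1}\dt\,\alpha^n\DD\uu^n)$, so that $\eta$ acts as an elastic compliance. With this expression and~\eqref{conv}, the operator in~\eqref{S2} is Lipschitz continuous and strongly monotone from $H_0^1$ to $H^{-1}$. Hence $\uu^n$ exists and is unique, $\uh^n\in\mathcal H\cap L^3$, and the scheme is well defined.

From now on $\eta\le1$. Any other fixed upper bound would do. Constants $C$ may depend on $\Omega$, $T$, $\rho_1$, $\rho_2$, $\mu_1$, on the exponents involved, and on upper bounds for $\|\mu\|_{W^{1,\infty}}$, $\|\alpha\|_{W^{1,\infty}}$, $\|\Sig^0\|$, $\|\nabla p^0\|$ and the norms appearing in the assumptions. They never depend on $\dt$, $\theta$, $r$, $h$, or on the scale $k$ introduced below.

\section{Stability analysis}
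We compare the scheme with arbitrary sequences, indexed by $0\le n\le N$,
\[
\varrho^n\in W^{1,\infty}(\Omega;[\rho_1,\rho_2]),\quad \UU^n\in\mathcal V\cap W^{1,6},\quad \Sb^n\in L^\infty(\Omega;\Lambda),\quad \pi^n\in H^1,\quad \chi^n\in C_c^\infty(\Omega),
\]
where $\chi^0=0$. The function $\chi^n$ is the counterpart of $q^n$, and $\zz^n=\rho_1^{-1}\dt\,\nabla\chi^n$ is a corrector for the velocity. The residuals in the three lines of~\eqref{model} are
\begin{align*}
\zeta^n&=\frac{\delta\varrho^n}\dt+\UU^{n-1}\cdot\nabla\varrho^n,\\
\RR^n&=\varrho^{n-1}\frac{\delta\UU^n}\dt+\varrho^n\UU^{n-1}\cdot\nabla\UU^n-\Div\big(2\mu(\varrho^n)\DD\UU^n+\alpha(\varrho^n)\Sb^n\big)+\nabla\pi^n-\ff^n,\\
\gamma^n&=\sqrt2\,|\DD\UU^n|-\Sb^n:\DD\UU^n\ \ge0 .
\end{align*}
We measure the defects by
\begin{align*}
\mathcal I&=\|\uu^0-\UU^0\|^2+\|\rho^0-\varrho^0\|^2+\dt^2\|\nabla(p^0-\pi^0)\|^2+\eta,\\
A_n&=\dt\big(\|\RR^n\|_{-1}^2+\|\gamma^n\|^2+(\alpha(\varrho^n),\gamma^n)+\|\nabla\zz^n\|^2+\|\nabla\zz^n\|_{L^1}\big)+\eta\|\delta\Sb^n\|_{L^1},\\
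B_n&=\dt\big(\|\zeta^n\|+\|\nabla(\delta\pi^n-\chi^n)\|+\|\nabla\delta\chi^n\|\big),
\end{align*}
and put $\mathcal A=\sum_nA_n$, $\mathcal B=\sum_nB_n$. Finally, let
\[
K_n=1+\|\delta\UU^n/\dt\|_{L^3}+\|\nabla\zz^n\|_{L^3}+\|\nabla\UU^n\|_{L^\infty}.
\]
The last term is omitted if $\rho_0$ is constant and $\varrho^n=\rho_0$ for all $n$.

\begin{theorem}\label{thm:stab}
Assume that $\max_n(\|\nabla\varrho^n\|_{L^\infty}+\|\UU^n\|_{W^{1,6}})+\dt\sum_nK_n^2\le K$. Then, with $C$ depending also on $K$,
\[
\max_n\big(\|\uu^n-\UU^n\|^2+\|\rho^n-\varrho^n\|^2\big)+\dt\sum_n\|\uu^n-\UU^n\|_1^2\le C(\mathcal I+\mathcal A+\mathcal B^2).
\]
\end{theorem}

\begin{proof}
Let $\varepsilon^n=\rho^n-\varrho^n$, $\ee^n=\uu^n-\UU^n-\zz^n$ and $\sss^n=\Sig^n-\Sb^n$. Since $\zz^n$ is a gradient, we have for all $n\ge0$
\begin{equation}\label{proj}
\uh^n-\UU^n=(I-Q)\ee^n,\qquad \dt\,\nabla(q^n-\chi^n)=\rho_1Q\ee^n .
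\end{equation}

\textit{Step 1: The density.} The choice $\varphi=\rho^n_\epsilon-\varrho^n$ in~\eqref{visc} gives
\[
\|\varphi\|^2\le\big(\varepsilon^{n-1}-\dt\,\zeta^n-\dt(\uh^{n-1}-\UU^{n-1})\cdot\nabla\varrho^n,\varphi\big)+\tfrac\epsilon4\|\nabla\varrho^n\|^2 .
\]
Letting $\epsilon\to0$, we get $\|\varepsilon^n\|\le\|\varepsilon^{n-1}\|+B_n+C\dt\|\ee^{n-1}\|$. Therefore
\begin{equation}\label{dens}
\max_{i\le n}\|\varepsilon^i\|^2\le C\big(\mathcal I+\mathcal B^2+\max_{i<n}\|\ee^i\|^2\big).
\end{equation}

\textit{Step 2: The error equation.} Set $\YY^n=\rho_1^{-1/2}\dt\,\nabla(p^n-\pi^n)$ and $\av^n=\rho_1^{1/2}Q\ee^n$. By~\eqref{S2} and~\eqref{proj},
\begin{multline}\label{erreq}
\rho^{n-1}\frac{\delta\ee^n}\dt+\rho^n\uh^{n-1}\cdot\nabla\ee^n-\Div(2\mu^n\DD\ee^n+\alpha^n\sss^n)+\frac{\sqrt{\rho_1}}{\dt}(\YY^{n-1}+\av^{n-1})\\
=-\RR^n-\RR_1^n-\RR_2^n,
\end{multline}
where $\RR_1^n=\rho^{n-1}\delta\zz^n/\dt+\nabla(\chi^{n-1}-\delta\pi^n)$ and
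\begin{align*}
\RR_2^n={}&\varepsilon^{n-1}\frac{\delta\UU^n}\dt+(\rho^n\uh^{n-1}-\varrho^n\UU^{n-1})\cdot\nabla\UU^n+\rho^n\uh^{n-1}\cdot\nabla\zz^n\\
&-\Div\big(2(\mu^n-\mu(\varrho^n))\DD\UU^n+(\alpha^n-\alpha(\varrho^n))\Sb^n+2\mu^n\DD\zz^n\big).
\end{align*}
Clearly $\dt\|\RR_1^n\|\le CB_n$. The product of an $L^2$ function and an $L^3$ function lies in $L^{6/5}\subset H^{-1}$, so~\eqref{proj} yields
\[
\|\RR^n_2\|_{-1}\le CK_n\big(\|\varepsilon^{n-1}\|+\|\varepsilon^n\|+\|\ee^{n-1}\|\big)+C\|\nabla\zz^n\| .
\]
The norm $\|\nabla\UU^n\|_{L^\infty}$ is needed only for the term containing $\mu^n-\mu(\varrho^n)$, which vanishes in the homogeneous case. We test~\eqref{erreq} with $2\dt\,\ee^n$. The viscous term is at least $2\mu_1\dt\|\nabla\ee^n\|^2$. By~\eqref{conv}, the first two terms give
\begin{equation}\label{kin}
\|\sqrt{\rho^n}\ee^n\|^2-\|\sqrt{\rho^{n-1}}\ee^{n-1}\|^2+\|\sqrt{\rho^{n-1}}\delta\ee^n\|^2 .
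\end{equation}

\textit{Step 3: The pressure.} We adapt the argument of~\cite{GS2,CCD}. The pressure term equals
\begin{equation}\label{press}
2(\YY^{n-1}+\av^{n-1},\av^n)=\|\YY^{n-1}+\av^n\|^2-\|\YY^{n-1}\|^2+\|\av^{n-1}\|^2-\|\delta\av^n\|^2 .
\end{equation}
The last term is absorbed by the last term of~\eqref{kin}. Moreover
$\YY^{n-1}+\av^n=\YY^n+\rho_1^{-1/2}\dt\,\nabla(\delta\pi^n-\chi^n)$, so that
$\|\YY^{n-1}+\av^n\|^2\ge\|\YY^n\|^2-CB_n\|\YY^n\|$.

\textit{Step 4: The plastic tensor.} We use~\eqref{VI} with $A=\Sb^n$, the inequality $\sss^n:\DD\UU^n\le\gamma^n$ and the bound $|\sss^n|\le2\sqrt2$. This gives
\begin{align*}
2\dt(\alpha^n\sss^n,\DD\ee^n)&\ge2\eta(\delta\sss^n+\delta\Sb^n,\sss^n)-2\dt(\alpha^n,\gamma^n)-C\dt\|\nabla\zz^n\|_{L^1}\\
&\ge\eta\|\sss^n\|^2-\eta\|\sss^{n-1}\|^2-CA_n-C\dt\|\varepsilon^n\|^2,
\end{align*}
because $(\alpha^n,\gamma^n)\le(\alpha(\varrho^n),\gamma^n)+C\|\varepsilon^n\|\|\gamma^n\|$.

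\textit{Step 5: Conclusion.} Let $W_n=\|\sqrt{\rho^n}\ee^n\|^2+\|\YY^n\|^2+\eta\|\sss^n\|^2$ and $W_n^*=\max_{i\le n}W_i$. Steps 2 to 4 and Young's inequality give
\[
W_n-W_{n-1}+\mu_1\dt\|\nabla\ee^n\|^2\le C\dt K_n^2\big(\|\varepsilon^{n-1}\|^2+\|\varepsilon^n\|^2+W_{n-1}\big)+CA_n+CB_n\sqrt{W_n}.
\]
We sum, use~\eqref{dens} and $W_0\le C\mathcal I$, and absorb the term $C\mathcal B\sqrt{W_n^*}$. We find
\[
W_n^*+\dt\sum_{i=1}^n\|\nabla\ee^i\|^2\le C(\mathcal I+\mathcal A+\mathcal B^2)+C\dt\sum_{i=1}^nK_i^2W^*_{i-1}.
\]
The right-hand side does not involve $W_n^*$, so the discrete Gronwall lemma applies for every $\dt$. It remains to recall~\eqref{dens} and to note that $\|\zz^n\|\le C\mathcal B$ and $\dt\sum_n\|\zz^n\|_1^2\le C\mathcal A$.
\end{proof}

\section{Error analysis}
The quantity to be estimated is
\[
\Err=\max_n\big(\|\uu(t_n)-\uu^n\|^2+\|\rho(t_n)-\rho^n\|^2\big)+\dt\sum_n\|\uu(t_n)-\uu^n\|_1^2 .
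\]

\subsection{Preliminary estimates for the time averages}
Let $\St$ be a measurable $\Lambda$-valued field and $\tilde p\in L^2(L^2)$. They will be either $(\Sig,p)$ or a regularization of this pair. Define
\begin{gather*}
\FF=\Div\big(\alpha(\rho)(\Sig-\St)\big)-\nabla(p-\tilde p),\\
\gamma(t,t')=\sqrt2\,|\DD\uu(t)|-\St(t'):\DD\uu(t)\ge0,\qquad
\Theta(t,t')=\|\gamma(t,t')\|^2+\big(\alpha(\rho(t)),\gamma(t,t')\big),\\
\mathcal D=\int_0^T\big(\|\FF(t)\|_{-1}^2+\Theta(t,t)\big)\,dt .
\end{gather*}
Then $\mathcal D=0$ for the pair $(\Sig,p)$, and in general
\begin{equation}\label{modt}
\rho(\partial_t\uu+\uu\cdot\nabla\uu)-\Div\big(2\mu(\rho)\DD\uu+\alpha(\rho)\St\big)+\nabla\tilde p=\ff+\FF .
\end{equation}

\begin{lemma}\label{lem:time}
We have $\|\partial_t\uu\|_{L^2(H^1)}\le C$. Moreover, for $|a|<T$ and $I_a=[0,T]\cap[-a,T-a]$,
\[
\int_{I_a}\Theta(t,t+a)\,dt\le C(a^2+\mathcal D).
\]
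\end{lemma}

\begin{proof}
Write $\Delta_ag(t)=g(t+a)-g(t)$ and $\ww=\Delta_a\uu$. By~\eqref{H1}, $\|\ww\|+\|\Delta_a\rho\|_{L^\infty}\le C|a|$ and $\|\Delta_a(\rho\uu\cdot\nabla\uu)\|\le C(|a|+\|\nabla\ww\|)$. We apply $\Delta_a$ to~\eqref{modt}, test with $\ww$ and integrate over $I_a$. An integration by parts in time shows that $\int_{I_a}(\rho\,\partial_t\ww,\ww)=O(a^2)$. The convective term, and the terms in which $\Delta_a$ falls on $\rho$, $\mu(\rho)$ or $\alpha(\rho)$, are bounded at each time by $C|a|(|a|+\|\nabla\ww\|)$. Also $\int_{I_a}\|\Delta_a(\ff+\FF)\|^2_{-1}\le C(a^2+\mathcal D)$. The inequalities of Korn and Young then give
\begin{equation}\label{transl}
\int_{I_a}\Big(\mu_1\|\DD\ww\|^2+\big(\alpha(\rho)\Delta_a\St,\DD\ww\big)\Big)dt\le C(a^2+\mathcal D).
\end{equation}
For the pair $(\Sig,p)$ the second term is non-negative and $\mathcal D=0$. Hence $\int_{I_a}\|\DD\ww\|^2\le Ca^2$, which is the first claim. For a general pair we have the identity
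\[
\gamma(t,t+a)+\gamma(t+a,t)=\gamma(t,t)+\gamma(t+a,t+a)+\Delta_a\St:\DD\ww .
\]
We drop the non-negative term $\gamma(t+a,t)$. Taking $L^2$ norms gives the bound for $\|\gamma(t,t+a)\|^2$. Multiplying instead by $\alpha(\rho(t))$, and using~\eqref{transl} and $\alpha(\rho(t))\le\alpha(\rho(t+a))+C|a|$, gives the bound for the other part of $\Theta$.
\end{proof}

For $\dt\le h\le T/2$ and $\tilde p\in L^1(H^1)$, we choose the comparison sequences
\begin{equation}\label{choice}
\varrho^n=\rho_h(t_n),\qquad\UU^n=\uu_h(t_n),\qquad\Sb^n=\overline{\St}{}^{\,n},\qquad\pi^n=\overline{\tilde p}{}^{\,n}.
\end{equation}

\begin{proposition}\label{prop:gen}
Let $s\in[0,1]$ and $[\Sig]_{s,L^1}+[\St]_{s,L^1}\le C$. Let $(\chi^n)$ be as in Section 5, with $\dt\sum_n\|\nabla\zz^n\|_{L^3}^2\le C$. Then
\begin{multline*}
\Err\le C\Big(h^2+\eta h^{s-1}+\mathcal D+\dt^2\|\partial_t^2\rho_h\|^2_{L^1(L^2)}+\dt^2\|\nabla\pi^0\|^2\\
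+\dt\sum_n\big(\|\nabla\zz^n\|^2+\|\nabla\zz^n\|_{L^1}\big)+\mathcal P^2\Big),
\end{multline*}
where $\mathcal P=\dt\sum_n(\|\nabla(\delta\pi^n-\chi^n)\|+\|\nabla\delta\chi^n\|)$.
\end{proposition}

\begin{proof}
We have $\delta\UU^n/\dt=\kappa\,\overline{\partial_t\uu}{}^{\,n}$. The hypothesis of Theorem~\ref{thm:stab} therefore follows from~\eqref{H1}, \eqref{H2}, \eqref{av4} and Lemma~\ref{lem:time}. Let $h_n=h+\int_{J_n}(\|\partial_t\uu\|_1+\|\partial_t\ff\|_{-1})$, so that $\dt\sum_nh_n^2\le Ch^2$. For $t\in J_n$ and $i\in\{n-1,n\}$,
\begin{equation}\label{close}
\|\varrho^i-\rho(t)\|_{L^\infty}+\|\UU^i-\uu(t)\|\le Ch,\qquad\|\UU^i-\uu(t)\|_1+\|\ff^n-\ff(t)\|_{-1}\le h_n .
\end{equation}
Hence $\Err\le C(h^2+\mathcal I+\mathcal A+\mathcal B^2)$ and $\mathcal I\le C(h^2+\eta+\dt^2\|\nabla\pi^0\|^2)$. By~\eqref{av1} and~\eqref{av3}, $\sum_n\|\delta\Sb^n\|_{L^1}\le Ch^{s-1}$. It remains to bound the three residuals.

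\textit{Term $\zeta^n$.} The function $\partial_t\rho_h(t_n)+\UU^{n-1}\cdot\nabla\varrho^n$ is a mean over $t\in J_n$ of $(\UU^{n-1}-\kappa\uu(t))\cdot\nabla\rho(t)$, so its $L^2$ norm is at most $Ch$. By Taylor's formula,
\[
\dt\sum_n\|\zeta^n\|\le Ch+\dt\|\partial_t^2\rho_h\|_{L^1(L^2)}.
\]

\textit{Term $\RR^n$.} By~\eqref{modt}, $\RR^n-\bar\FF^n$ is a mean over $t\in J_n$ of
\begin{multline*}
(\kappa\varrho^{n-1}-\rho)\partial_t\uu+\big(\varrho^n\UU^{n-1}\cdot\nabla\UU^n-\rho\uu\cdot\nabla\uu\big)+(\ff-\ff^n)\\
-\Div\big(2\mu(\varrho^n)\DD\UU^n-2\mu(\rho)\DD\uu+(\alpha(\varrho^n)-\alpha(\rho))\St\big).
\end{multline*}
By~\eqref{close}, each term is bounded by $Ch_n$ in $H^{-1}$. With~\eqref{av4} we get $\dt\sum_n\|\RR^n\|_{-1}^2\le C(h^2+\mathcal D)$.

\textit{Term $\gamma^n$.} By convexity of the norm, $\gamma^n\le Ch^{-2}\iint_{J_n\times J_n}\gamma(t,t')\,dt\,dt'$. Using~\eqref{close}, then~\eqref{av4} and Lemma~\ref{lem:time}, we obtain
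\[
\dt\sum_n\big(\|\gamma^n\|^2+(\alpha(\varrho^n),\gamma^n)\big)\le Ch^2+\frac Ch\iint_{|t-t'|\le4h}\Theta(t,t')\,dt\,dt'\le C(h^2+\mathcal D).\qedhere
\]
\end{proof}

\subsection{Error estimates for a pressure gradient of bounded variation}

\begin{theorem}\label{thm:BV}
Assume~\eqref{H1}, \eqref{H2}, $p\in L^1(H^1)$ and $[\nabla p]_{1,L^2}+[\partial_t\rho]_{1,L^2}<\infty$. Let $s\in[0,1]$ be such that $[\Sig]_{s,L^1}<\infty$, which is always true for $s=0$. Then
\[
\Err\le C\Big(\dt^2+\Big(\frac{\theta\,\dt}r\Big)^{\frac2{3-s}}\Big).
\]
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:gen} with $(\St,\tilde p)=(\Sig,p)$ and $\chi^n=0$. By~\eqref{av1}, $\partial_t^2\rho_h$ and $\partial_t\nabla p_h$ are bounded in $L^1(L^2)$. So is $\nabla p_h$, which is therefore bounded in $L^\infty(L^2)$. Thus $\|\nabla\pi^0\|\le C$, and $\mathcal P\le C\dt$ by~\eqref{av3}. This gives $\Err\le C(h^2+\eta h^{s-1})$, and we take $h=\max(\dt,\frac T2\eta^{1/(3-s)})$.
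\end{proof}

\subsection{Regularization of the plastic tensor and of the pressure}
The singularities of $p$ compensate those of $\alpha(\rho)\Sig$. We therefore smooth both with the same operator, on a scale close to $k\sqrt{d(x)}$.

\begin{lemma}\label{lem:space}
Assume $\ff\in L^2(L^3)$, and let $0<\nu<\frac12$ and $0<k\le1$. There is a pair $(\St,\tilde p)$ such that $\tilde p(t)$ is smooth and supported in a compact subset of $\Omega$ independent of $t$, $[\St]_{s,L^1}\le C[\Sig]_{s,L^1}$ for all $s$, $\mathcal D\le Ck^{2-\nu}$, and
\begin{equation}\label{ptilde}
\|\nabla^i\tilde p\|_{L^2(L^b)}\le Ck^{\frac2b-2i-\nu}\qquad\text{for }(i,b)=(1,2),\,(2,1),\,(2,2),\,(2,3).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: Integrability.} Let $m>3$ be large and $\beta=\frac12-\frac1m$. By Lemma~\ref{lem:time}, the field $\mathbf g=\rho(\partial_t\uu+\uu\cdot\nabla\uu)-\ff$ belongs to $L^2(L^3)\subset L^2(W^{-1,m})$. We have $\nabla\uu\in L^2(L^m)$. In the first case of~\eqref{H2} this is assumed, and in the second it follows from~\eqref{stokes} because $\Sig$ is bounded. Then $p\in L^2(L^m)$ by the inequality of Ne\v cas. Thus
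$G=1+\|\mathbf g\|+\|\nabla\uu\|_{L^m}+\|p\|_{L^m}$ is bounded in $L^2(0,T)$.

We now fix $t$, write $\alpha,\mu$ for $\alpha(\rho),\mu(\rho)$, and set $\sg=\alpha\Sig-pI$ and $\TT=2\mu\DD\uu+\sg$. Then $\Div\TT=\mathbf g$. The set $\Omega_\ell=\{d<\ell\}$ has measure at most $C\ell$, so
\begin{equation}\label{strip}
\|\nabla\uu\|_{L^2(\Omega_\ell)}+\|\sg\|_{L^2(\Omega_\ell)}+\|\TT\|_{L^2(\Omega_\ell)}\le CG\ell^\beta .
\end{equation}
For $j\ge0$ let $\ell_j=2^{-j}$. Choose $\varphi_j\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $\{d\ge\ell_j\}$ and to $0$ on $\{d\le\ell_j/2\}$, with $|\nabla^i\varphi_j|\le C\ell_j^{-i}$ for $i=1,2$.

\textit{Step 2: Interior estimate.} Let $\Delta_yg=g(\cdot+y)-g$. We claim that for $|y|\le\ell_j/4$
\begin{equation}\label{interior}
\int_{\{d>\ell_j\}}\big(|\nabla\Delta_y\uu|^2+\alpha\,\Delta_y\Sig:\Delta_y\DD\uu\big)\le CG^2|y|^2\ell_j^{2\beta-2}.
\end{equation}
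Both terms are non-negative. We use the classical difference quotient method (see~\cite{FS}), keeping the plastic term and the dependence on $\ell_j$. We drop the index $j$ and put $\ww=\Delta_y\uu$, $X=\|\nabla(\varphi\ww)\|$ and $Y=G|y|\ell^{\beta-1}$. By~\eqref{strip}, the $L^2$ norm of $\ww/\ell$ on the support of $\nabla\varphi$ is at most $CY$. Hence
\[
\|\nabla(\varphi^2\ww)\|+\ell\|\nabla(\varphi\ww\otimes\nabla\varphi)\|\le C(X+Y),\qquad X^2\le4\|\varphi\DD\ww\|^2+CY^2 .
\]
Testing $\Div\TT=\mathbf g$ with $\Delta_{-y}(\varphi^2\ww)$, and using~\eqref{strip} on $\Omega_{2\ell}$, we get
\[
(\Delta_y\TT,\varphi^2\nabla\ww)=-2\big(\TT,\Delta_{-y}(\varphi\ww\otimes\nabla\varphi)\big)-\big(\mathbf g,\Delta_{-y}(\varphi^2\ww)\big)\le CY(X+Y).
\]
Since $\Div\ww=0$ and $\rho$ is Lipschitz continuous,
\[
\Delta_y\TT:\nabla\ww\ge2\mu_1|\DD\ww|^2+\alpha\,\Delta_y\Sig:\DD\ww-C|y|\big(1+|\DD\uu(\cdot+y)|\big)|\DD\ww| .
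\]
Young's inequality now gives~\eqref{interior}. Letting $y\to0$ bounds $\nabla^2\uu$ on $\{d>\ell_j\}$. As $\Div\sg=\mathbf g-\Div(2\mu\DD\uu)$, we deduce
\begin{equation}\label{divs}
\|\Div\sg\|_{L^2(\{d>\ell_j\})}\le CG\ell_j^{\beta-1}.
\end{equation}

\textit{Step 3: The smoothing operator.} Let $J$ be the largest integer with $\ell_J^\beta\ge k$. Then $\ell_J^\beta\le2k$ and $J+1\le Ck^{-\nu}$. For $0\le j\le J$, let $k_j=k\ell_j^{1-\beta}/8\le\ell_j/8$, and let $\vartheta_j$ be a standard even mollifier of radius $k_j$. Let $\psi_j=\varphi_j-\varphi_{j-1}\ge0$, with $\varphi_{-1}=0$, and let $O_j$ be the support of $\psi_j$. We have $d\ge\ell_{j+1}$ on $O_j$, and $\ell_{j+2}<d<C\ell_j$ on its $k_j$-neighbourhood. In particular these neighbourhoods have bounded overlap. Define
\[
Mg=\sum_{j=0}^J\psi_j\,(\vartheta_j*g),\qquad\St=M\Sig,\qquad\tilde p=Mp .
\]
Since $\sum_j\psi_j=\varphi_J\le1$, $\St$ takes its values in $\Lambda$. The operator $M$ does not depend on $t$ and is bounded in $L^1$ uniformly in $k$, which gives the bound on $[\St]_{s,L^1}$. For the pairs $(i,b)$ listed in~\eqref{ptilde},
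\[
\|\nabla^i\tilde p\|_{L^b}\le C\sum_{j\le J}k_j^{-i}\|p\|_{L^b(\Omega_{C\ell_j})}\le CGk^{-i}\sum_{j\le J}\ell_j^{\frac1b-\frac i2-\frac{i+1}m}\le CGk^{-i+\frac1\beta(\frac1b-\frac i2-\frac{i+1}m)},
\]
because the exponent of $\ell_j$ is negative. The exponent of $k$ tends to $\frac2b-2i$ as $m\to\infty$. This proves~\eqref{ptilde} if $m$ is large enough.

\textit{Step 4: The defect in the Bingham law.} We have
\[
\gamma(t,t)=(1-\varphi_J)\sqrt2\,|\DD\uu|+\sum_{j\le J}\psi_j\int\vartheta_j(y)\,(-\Delta_y\Sig):\DD\uu\,dy .
\]
The Bingham law at $x$ and at $x+y$ gives
\[
0\le-\Delta_y\Sig:\DD\uu\le\Delta_y\Sig:\Delta_y\DD\uu\le2\sqrt2\,|\Delta_y\DD\uu|.
\]
By~\eqref{strip}, and by~\eqref{interior} with index $j+1$,
\[
\Theta(t,t)\le CG^2\Big(\ell_J^{2\beta}+\sum_{j\le J}k_j^2\ell_j^{2\beta-2}\Big)\le CG^2(J+1)k^2 .
\]

\textit{Step 5: The defect in the momentum equation.} We write
$\FF=\Div(\sg-M\sg)+\Div(M(\alpha\Sig)-\alpha M\Sig)$, where $|M(\alpha\Sig)-\alpha M\Sig|\le Ck$. Set $T_jg=g-\vartheta_j*g$, so that $\|T_jg\|\le k_j\|\nabla g\|$. For $\vv\in H_0^1$,
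\[
(\sg-M\sg,\nabla\vv)=\big((1-\varphi_J)\sg,\nabla\vv\big)-\sum_{j\le J}\Big[\big(\Div\sg,T_j(\psi_j\vv)\big)+\big(\sg,T_j(\vv\otimes\nabla\psi_j)\big)\Big].
\]
The first term is at most $CGk\|\nabla\vv\|$. By~\eqref{strip} and~\eqref{divs}, the $j$-th bracket is bounded by
\[
CG\,k_j\ell_j^{\beta-1}\big(\|\nabla\vv\|_{L^2(O_j)}+\|\vv/d\|_{L^2(O_j)}\big).
\]
The inequalities of Cauchy--Schwarz and Hardy give $\|\FF\|^2_{-1}\le CG^2(J+1)k^2$. Integrating the results of Steps 4 and 5 in time, we obtain $\mathcal D\le Ck^{2-\nu}$.
\end{proof}

\subsection{Final error estimates}

\begin{theorem}\label{thm:final}
Assume~\eqref{H1}, \eqref{H2} and $\ff\in L^2(L^3)$. Then, for every $\nu>0$,
\begin{equation}\label{final}
\Err\le C\Big(\dt^{\frac45-\nu}+\Big(\frac{\theta\,\dt}r\Big)^{\frac23}\Big).
\end{equation}
If $[\Sig]_{s,L^1}<\infty$ for some $s\in(0,1]$, the exponent $\frac23$ can be replaced by $\frac2{3-s}$.
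\end{theorem}

\begin{proof}
Let $s\in[0,1]$ with $[\Sig]_{s,L^1}<\infty$. We may assume $\nu<\frac12$. Set
\[
k=(\dt/T)^{2/5},\qquad h=\max\big(\dt,\tfrac T2k,\tfrac T2\eta^{1/(3-s)}\big),
\]
so that $\dt^2=T^2k^5$ and $h^{-1}\le Ck^{-1}$. We apply Proposition~\ref{prop:gen} to the pair given by Lemma~\ref{lem:space}, with $\chi^n=\delta\pi^n$ for $n\ge1$. Note that $\chi^1=0$. By~\eqref{av2}, \eqref{av3} and~\eqref{ptilde}, for $b=1,2,3$,
\[
\Big(\dt\sum_n\|\nabla\zz^n\|_{L^b}^2\Big)^{1/2}\le C\frac{\dt^2}h\|\nabla^2\tilde p\|_{L^2(L^b)}\le Ck^{\frac2b-\nu}.
\]
The case $b=3$ gives the hypothesis of Proposition~\ref{prop:gen}. The cases $b=1,2$ bound the terms containing $\zz^n$ by $Ck^{2-2\nu}$. The same three estimates give
\begin{gather*}
\mathcal P=\dt\|\nabla\delta\pi^2\|+\dt\sum_{n\ge3}\|\nabla\delta^2\pi^n\|\le C\frac{\dt^2}{h^2}\|\nabla\tilde p\|_{L^2(L^2)}\le Ck^{2-\nu},\\
\dt^2\|\nabla\pi^0\|^2\le C\frac{\dt^2}h\|\nabla\tilde p\|^2_{L^2(L^2)}\le Ck^{2-2\nu}.
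\end{gather*}
Since $\partial_t\rho$ is bounded, $\dt^2\|\partial_t^2\rho_h\|^2_{L^1(L^2)}\le C\dt^2h^{-2}\le Ck^3$. Altogether,
\[
\Err\le C(k^{2-2\nu}+h^2+\eta h^{s-1})\le C\big(\dt^{\frac45-\nu}+\eta^{\frac2{3-s}}\big).\qedhere
\]
\end{proof}

For homogeneous fluids, \eqref{H1} follows from assumptions on the data. Local strong solutions go back to Kim~\cite{Kim}. For completeness we give the standard argument by monotone operators (compare~\cite{FK}).

\begin{corollary}\label{cor}
Let $\rho_0$ be constant, $\Gamma$ of class $C^2$, and $\ff\in H^1(0,T;L^2)\cap L^2(L^3)$. Let $\uu_0\in\mathcal V$ satisfy $\Div(2\mu\DD\uu_0+\alpha\Sig_0)-\nabla p_0\in L^2$ for some $p_0\in L^2$ and some $\Sig_0$ related to $\uu_0$ by the Bingham law (for instance $\uu_0=0$). Then there is $T_0\in(0,T]$ such that~\eqref{model} has a solution on $(0,T_0)$, and~\eqref{final} holds on this interval.
\end{corollary}

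\begin{proof}
We normalize $\rho_0=1$. On $\mathcal V$, let $\mathcal J(\vv)=\int_\Omega(\mu|\DD\vv|^2+\sqrt2\alpha|\DD\vv|)$ and $B(\vv)=\Div(\Pi\vv\otimes\Pi\vv)$, where $\Pi$ is the radial retraction of $L^4$ onto the ball of radius $\|\uu_0\|_{L^4}+1$. Then $(B(\vv),\vv)=0$ and
\[
\|B(\vv)-B(\ww)\|_{-1}\le C\|\vv-\ww\|_{L^4}\le C\|\vv-\ww\|^{1/4}\|\vv-\ww\|_1^{3/4}.
\]
For all large $c$, the operator $\partial\mathcal J+B+cI$ from $\mathcal V$ to $\mathcal V'$ is the sum of a strongly monotone Lipschitz operator and of the subdifferential of a continuous convex function. It is therefore onto, and its part in $\mathcal H$ is maximal monotone. The domain of this part contains $\uu_0$, because $\uu_0\in W^{1,6}$ by~\eqref{stokes}.

For a maximal monotone operator shifted by a multiple of the identity, an initial value in the domain and a source in $W^{1,1}(0,T;\mathcal H)$, the evolution problem has a Lipschitz solution with values in $\mathcal H$ \cite[Chapter III]{Brezis}. We thus obtain a solution of $\partial_t\uu+\partial\mathcal J(\uu)+B(\uu)\ni\ff$ with $\partial_t\uu\in L^\infty(L^2)$. Testing with $\uu$ gives $\uu\in L^\infty(\mathcal V)$. Hence $\uu$ is continuous in $L^4$, and $\Pi\uu=\uu$ on some interval $[0,T_0]$. The chain rule for subdifferentials in $L^2(0,T_0;\mathcal V)$ provides $\Sig$, and de Rham's theorem provides $p$. Finally, we write the convective term as $\Div(\uu\otimes\uu)$ and apply~\eqref{stokes} with $m=3$, then with $m=6$. This yields~\eqref{H1}, and Theorem~\ref{thm:final} applies.
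\end{proof}

\section{Optimality of the estimates}
Optimality is understood in the worst case over solutions obeying uniform bounds. In this section $T=1$, $\rho_0=\rho_1=\mu=1$, $\alpha$ is constant, $\Sig^0$ takes its values in $\Lambda$, and $c$ denotes positive constants independent of $\dt$ and $\eta$.

The term $\dt^2$ in Theorem~\ref{thm:BV} is necessary. Indeed, let $\alpha=0$, $\ff=\uu=0$ and $0\ne p^0\in C_c^\infty(\Omega)$. Testing the first step of~\eqref{S2} with $\nabla p^0$ gives $\|\uu^1\|\ge c\,\dt$.

To study the relaxation term, we introduce $\ZZ^n=\eta^{-1}\dt\,\alpha\dev\DD\uu^n-\delta\Sig^n$, where $\dev$ denotes the traceless part. By~\eqref{VI},
\begin{equation}\label{Z}
\ZZ^n:(\Sig^n-A)\ge0\quad\forall A\in\Lambda,\qquad\text{and in particular}\quad\ZZ^n:\Sig^n\ge|\ZZ^n| .
\end{equation}
We first show that the term $\theta\dt$ in the estimate of~\cite{CCD} cannot be removed, even without a body force.

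\begin{proposition}\label{prop:rest}
Let $\alpha=1$, $\ff=0$, $(\uu,p,\Sig)=0$ and $p^0=0$. There is a fixed smooth $\Sig^0$ such that $\max_n\|\uu^n\|^2\ge c\,\eta$ whenever $\dt^2\le\eta$.
\end{proposition}

\begin{proof}
Fix a divergence-free $\ph\in C_c^\infty(\Omega)$ with $\|\DD\ph\|=1$. Let $\Sig^0=a\DD\ph$ with $a>0$ small, and let $E=\max_n\|\uu^n\|$. We test~\eqref{S2} with $2\dt\,\uu^n$ and use~\eqref{kin} and~\eqref{press} with $\UU^n=0$, $\pi^n=\chi^n=0$. This gives $\sum_n(\Sig^n,\DD\uu^n)\le0$. By~\eqref{Z}, $\sum_n\|\ZZ^n\|_{L^1}\le-\sum_n(\delta\Sig^n,\Sig^n)\le a^2/2$. Summing the definition of $\ZZ^n$ against $\DD\ph$, we get
\[
(\Sig^n,\DD\ph)\ge a-Ca^2-Ct_nE/\eta\ge a/2-Ct_nE/\eta .
\]
On the other hand, testing~\eqref{S2} with $\ph$ gives $\dt\sum_{i=1}^n(\Sig^i,\DD\ph)\le C(E+E^2)$. Choosing $t_n\in[\sqrt\eta/2,\sqrt\eta]$, we find $a\sqrt\eta\le C(E+E^2)$.
\end{proof}

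The next result covers all $s$ and uses exact initial values.

\begin{theorem}\label{thm:sharp}
Let $s\in[0,1]$, let $\eta$ be small enough and $\dt\le\frac1{10}\eta^{1/(3-s)}$. There are a force $\ff$ and a solution of~\eqref{model}, with $p=0$ and $\uu$ independent of time, such that
\[
\|\uu\|_{W^{1,\infty}}+\|\ff\|_{H^1(0,1;H^{-1})}+[\Sig]_{s,L^1}\le C,
\]
and such that the scheme started from $p^0=0$, $\Sig^0=\Sig(0)$ satisfies
\[
\Err\ge c\,\eta^{\frac2{3-s}} .
\]
In addition, one can require either
\begin{itemize}
\item[(a)] that $|\ff|\le C$, the yield stress being a constant $\alpha\in(0,1]$ which depends on $\eta$, or
\item[(b)] that $\alpha=1$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1: The time profile.} Let $h=\eta^{1/(3-s)}$, $k=h^{1-s/2}$ and $\lambda=h\lfloor h^{s-1}\rfloor\in[h^s/2,h^s]$. Then
\begin{equation}\label{scales}
k^2\le h,\qquad hk^2=\eta,\qquad h^2/2\le\lambda k^2\le h^2 .
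\end{equation}
Let $g(t)=\sin(2\pi t/h)$ for $0\le t\le\lambda$ and $g(t)=0$ for $t>\lambda$. Let $g^n$ be its mean over $(t_{n-1},t_n)$. Since $\dt\le h/10$, we have $\lambda/4\le\dt\sum_n(g^n)^2\le\lambda$. The primitive $\int_0^tg$ is bounded by $h$ and vanishes for $t\ge\lambda$. A summation by parts thus gives, for every real sequence $(x^n)$,
\begin{equation}\label{abel}
\Big|\dt\sum_ng^nx^n\Big|\le h\sum_{0<t_{n-1}<\lambda}|\delta x^n| .
\end{equation}

\textit{Step 2: A test inequality.} We shall choose a steady field $\uu\in\mathcal V$ with $|\nabla\uu|\le C$, a $\Lambda$-valued field $\XX$ which vanishes where $\DD\uu\neq0$, and a test field $\ph\in\mathcal V$, such that
\begin{equation}\label{req}
\alpha\|\Div\XX\|_{-1}\le Ck,\qquad\alpha(\XX,\DD\ph)\ge ck,\qquad|\nabla\ph|\le C,\qquad\|\ph\|_{-1}\le Ck^2 .
\end{equation}
Let $\Sig_*=\sqrt2\,\DD\uu/|\DD\uu|$ where $\DD\uu\ne0$, and $\Sig_*=0$ elsewhere. Put
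\[
\Sig=\Sig_*+g\,\XX,\qquad\ff=\ff_*-\alpha g\Div\XX,\qquad\ff_*=\uu\cdot\nabla\uu-\Div(2\DD\uu+\alpha\Sig_*).
\]
This defines a solution of~\eqref{model} with $p=0$. It obeys the stated bounds, because $\|\partial_t\ff\|^2_{L^2(H^{-1})}\le C\lambda k^2/h^2\le C$ and $\int|g(t+a)-g(t)|\,dt\le C\lambda\min(1,a/h)\le Ca^s$.

The differences $\ee^n=\uu^n-\uu$ and $\sss^n=\Sig^n-\Sig_*$ vanish for $n=0$ and satisfy
\begin{multline}\label{lowerr}
\frac{\delta\ee^n}\dt+\uh^{n-1}\cdot\nabla\ee^n+\big((I-Q)\ee^{n-1}\big)\cdot\nabla\uu-\Div(2\DD\ee^n+\alpha\sss^n)\\
+\nabla(p^{n-1}+q^{n-1})=\ff^n-\ff_* .
\end{multline}
Let $E^2=\dt\sum_n\|\nabla\ee^n\|^2$. By~\eqref{scales} it suffices to prove $E\ge ck\sqrt\lambda$, so we may assume $E\le k\sqrt\lambda$. We test~\eqref{lowerr} with $\dt\,g^n\ph$ and sum. The right-hand side gives at least $ck\lambda$. Since $|\delta g^{n+1}|\le C\dt/h$ and $g^n=0$ for $t_{n-1}\ge\lambda$, a summation by parts bounds the first term by $Ck^2h^{-1}\sqrt\lambda E$. The convective and viscous terms are bounded by $C(\sqrt\lambda E+E^2)$. Therefore
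\begin{equation}\label{test}
ck\lambda\le C\sqrt\lambda E+\Big|\dt\sum_ng^nx^n\Big|,\qquad x^n=\alpha(\sss^n,\DD\ph)+(\nabla(p^{n-1}+q^{n-1}),\ph).
\end{equation}
The pressure part of $x^n$ is zero here. As $k$ is small, it remains to show that
\begin{equation}\label{goal}
\Big|\dt\sum_ng^nx^n\Big|\le C\sqrt\lambda E+Ck^2\lambda .
\end{equation}

\textit{Step 3: Case} (a). Take $\alpha=k$, $\uu=0$, $\ph=k\sin(x_1/k)\,(0,-\partial_3\varphi,\partial_2\varphi)$ and $\XX=\DD\ph$, where $\varphi\in C_c^\infty(\Omega)$ is fixed, non-zero and small. Then~\eqref{req} holds and $|\ff|\le C$. Since $\mathbb P$ is a contraction, $|\delta\Sig^n|\le k\dt|\DD\ee^n|/\eta$. Thus $|\delta x^n|\le Ck^2\dt\|\nabla\ee^n\|/\eta$, and~\eqref{goal} follows from~\eqref{abel} and~\eqref{scales}.

\textit{Step 4: The flow in case} (b). The flow is a stack of rigidly rotating discs separated by thin sheared layers. Write $x'=(x_2,x_3)$ and $x^\perp=(0,-x_3,x_2)$. Choose the origin and $L>0$ so that $[0,L]\times\{|x'|\le L\}\subset\Omega$. Let $V_0$ be odd and $1$-periodic, with $V_0(y)=\min(y,\frac18,\frac12-y)$ on $[0,\frac12]$. Let $V(x_1)=kV_0(x_1/k)$ for $0\le x_1\le k\lfloor L/k\rfloor$, and $V=0$ elsewhere. Fix $\psi,\psi_*\in C_c^\infty(0,L)$, viewed as functions of $|x'|$, with $\psi$ non-zero and small and $\psi_*=1$ near the support of $\psi$. Set
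\[
\uu=V\psi_*x^\perp,\qquad\ph=V\psi\,x^\perp,\qquad\mathbf A=\DD(\psi\,x^\perp),\qquad\XX=k^{-1}V\mathbf 1_{\{V'=0\}}\mathbf A .
\]
The fields $\uu$ and $\ph$ belong to $\mathcal V$. On the support of $\psi$ we have $|\DD\uu|=|V'||x'|/\sqrt2$, and everywhere
\begin{equation}\label{Dphi}
\DD\ph=\psi\,\DD\uu+V\mathbf 1_{\{V'\ne0\}}\mathbf A+k\,\XX .
\end{equation}
In particular $(\XX,\DD\ph)=k\|\XX\|^2\ge ck$. The tensor $\mathbf A$ does not depend on $x_1$, and its first row and column vanish. Hence $\Div\XX=k^{-1}V\mathbf 1_{\{V'=0\}}\Div\mathbf A$. Both $V$ and $V\mathbf 1_{\{V'=0\}}$ have primitives bounded by $k^2$, and~\eqref{req} follows.

\textit{Step 5: Proof of~\eqref{goal} in case} (b). We test~\eqref{lowerr} with $2\dt\,\ee^n$ and use~\eqref{kin}, \eqref{press} and~\eqref{req}. This gives $\dt\sum_n(\sss^n,\DD\ee^n)\le C(k\sqrt\lambda E+E^2)$. Put $\xi^n=-\sss^n:\DD\uu$. Since $|\Sig^n|\le\sqrt2=|\Sig_*|$ where $\DD\uu\neq0$, we have $\xi^n\ge|\DD\uu||\sss^n|^2/(2\sqrt2)$. Moreover,
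\[
\dt\,\sss^n:\DD\ee^n=\eta\,\delta\sss^n:\sss^n+\eta\,\ZZ^n:\sss^n+\dt\,\xi^n .
\]
By~\eqref{Z}, $\ZZ^n:\sss^n$ is non-negative everywhere and at least $|\ZZ^n|$ where $\DD\uu=0$. As $\sum_n(\delta\sss^n,\sss^n)\ge0$, we deduce
\begin{equation}\label{diss}
\eta\sum_n\|\ZZ^n\|_{L^1(\{\DD\uu=0\})}+\dt\sum_n\|\xi^n\|_{L^1}\le Ck\sqrt\lambda E\le Ck^2\lambda .
\end{equation}
Since $|\DD\uu|\ge c$ wherever $V'\mathbf A\ne0$, the first two terms of~\eqref{Dphi} contribute at most $C\|\xi^n\|_{L^1}+Ck\|\xi^n\|_{L^1}^{1/2}$ to $|x^n|$. By~\eqref{diss}, they contribute at most $Ck^2\lambda$ to~\eqref{goal}. For the third term, the definition of $\ZZ^n$ and~\eqref{req} give
\[
|(\delta\sss^n,k\XX)|\le C\frac{k^2\dt}\eta\|\nabla\ee^n\|+Ck\|\ZZ^n\|_{L^1(\{\DD\uu=0\})}.
\]
By~\eqref{abel} and~\eqref{diss}, its contribution is at most $Chk^2\eta^{-1}\sqrt\lambda E=C\sqrt\lambda E$. This proves~\eqref{goal}.
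\end{proof}

When $\dt>\frac1{10}\eta^{1/(3-s)}$, the bound of Theorem~\ref{thm:BV} is of order $\dt^2$. That theorem is therefore optimal for all small $\dt$ and $\eta$. By case (a), the bound~\eqref{final} is optimal whenever its second term dominates, and in particular for fixed $\theta$ and $r$. Finally, first order is out of reach under the assumptions of Theorem~\ref{thm:final}, however small $\theta$ is.

\begin{proposition}\label{prop:press}
Let $\alpha=0$ and let $\dt$ be small. There is a solution with $\uu=0$, $\Sig=0$, $p(0)=0$ and $\|\ff\|_{L^\infty(L^\infty)}+\|\partial_t\ff\|_{L^2(H^{-1})}\le C$, for which the scheme started from $p^0=0$ satisfies $\Err\ge c\,\dt^{4/3}$.
\end{proposition}

\begin{proof}
Take $h=k=\dt^{2/3}$, $\lambda=h\lfloor1/h\rfloor$, and $g$ and $E$ as above. Let $\Phi=k^2\varphi\sin(x_1/k)$ with $0\ne\varphi\in C^\infty_c(\Omega)$, and set $\ph=\nabla\Phi$, $p=-kg\Delta\Phi$, $\ff=\nabla p$. Then $\ff$ obeys the stated bounds, $\ph$ satisfies the last two conditions in~\eqref{req}, and $(\ff^n,\ph)=kg^n\|\Delta\Phi\|^2$ with $\|\Delta\Phi\|\ge c$. The derivation of~\eqref{test} did not use $\Div\ph=0$, so~\eqref{test} holds unless $E>k\sqrt\lambda$. By~\eqref{S4}, for $n\ge2$,
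\[
\delta x^n=\dt^{-1}(2\uu^{n-1}-\uu^{n-2},\ph).
\]
Hence~\eqref{abel} bounds the last term of~\eqref{test} by $Chk^2\dt^{-2}E=CE$. In both cases $E\ge ck$.
\end{proof}

\section{Conclusion}
The bi-projection scheme converges at an algebraic rate under assumptions which involve only first derivatives of the velocity and of the density. The relaxation acts through the single parameter $\eta=\theta\dt/r$. Its worst-case contribution to the error is exactly $\eta^{1/(3-s)}$, ranging from $\eta^{1/3}$ for an arbitrary plastic tensor to $\eta^{1/2}$ for one of bounded variation. Under the assumptions of Theorem~\ref{thm:BV}, the scheme is therefore uniformly of first order if and only if $\theta/r=O(\dt^{2-s})$.

Three questions remain open. Without any assumption on the pressure, the best order as $\theta\to0$ lies between $2/5$ and $2/3$, and we do not know its value. The lower bounds for $s<1$ use a body force, and unforced flows may behave better. For non-constant density, the existence of solutions satisfying~\eqref{H1} and~\eqref{H2} is assumed, as the stronger regularity is in~\cite{CCD}.

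\end{document}
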